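\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\ol{\overline}
\def\e{\varepsilon}
\def\a{\alpha}

\begin{document}

\title[Largeness in deficiency $-1$]{Largeness and the Tits Alternative in Deficiency $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A generalised triangle group has one more relator than generators, and its three relators are proper powers. We consider arbitrary presentations with one more relator than generators, of groups with finite abelianisation. If five of the relators are proper powers, then the group is large. If four are, then it is infinite, and it satisfies the Tits alternative except possibly when the exponents are $2,2,a,b$ with $a,b$ coprime. For three proper powers we prove the Tits alternative for non-spherical exponents, under a condition on exponent-sums. In particular, every quotient of a free product of five non-trivial cyclic groups by a single relator, proper power or not, is large. The main tool is an existence theorem for $SU(2)$-representations in which $n+1$ words in $n$ generators have prescribed traces. The outstanding cases of Rosenberger's conjecture are spherical, and are not settled here.
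\end{abstract}

\section{Introduction}

A group \emph{satisfies the Tits alternative} if it is virtually solvable or has a non-abelian free subgroup. It is \emph{large} if some subgroup of finite index maps onto a non-abelian free group. A \emph{generalised triangle group} of type $(p,q,r)$ is a group
$$\<x,y\mid x^p=y^q=W(x,y)^r=1\>,$$
with $p,q,r>1$ and $W$ cyclically reduced of length at least $2$ in $\Z_p*\Z_q$.

\begin{conj}[Rosenberger \cite{Ros}]\label{Rconj}
Every generalised triangle group satisfies the Tits alternative.
\end{conj}

The principal results on this conjecture and its analogues are as follows.
\begin{itemize}
\item The group is large if $1/p+1/q+1/r<1$ \cite{BMS}.
\item The conjecture holds for all types with $p\le q$ other than $(2,3,2)$, $(2,4,2)$ and $(2,5,2)$. See \cite{Ho24} for references, and \cite{Ho24,HK} for partial results on these types.
\item The Tits alternative holds for the quotient of a free product of three or more cyclic groups by a relator that is a proper power \cite{FLR}.
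\end{itemize}

These results depend on a special feature of the presentations. All the relators but one are powers of generators, and the last is a proper power. Finding a representation in $PSL(2,\C)$ which preserves the expected orders then amounts to solving one trace equation.

Much less is known without this feature. Howie \cite{Ho02} proved the Scott--Wiegold conjecture, that a quotient of a free product of three non-trivial cyclic groups by one arbitrary relator is non-trivial. Chinyere and Howie \cite{CH} showed that one of the factors embeds in it. For unrestricted words, a group is large if it has deficiency at least $2$ \cite{BP}, or a presentation of deficiency $1$ in which a relator is a proper power \cite{Gr,St}. Edjvet \cite{Ed} treated certain presentations of deficiency $0$. Criteria that apply in lower deficiency either assume that the orders of the relevant words are known \cite{Al}, or need many exponents divisible by the same prime \cite{BT}.

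In this paper we treat presentations of deficiency $-1$, the deficiency of a triangle group presentation:
\begin{equation}\label{pres}
G=\<x_1,\dots,x_n\mid w_0^{a_0}=w_1^{a_1}=\cdots=w_n^{a_n}=1\>.
\end{equation}
Here the $w_j$ are arbitrary words and the $a_j$ are positive integers. By the \emph{exponents} of \eqref{pres} we mean those $a_j$ that are greater than $1$.

\begin{thm}\label{main}
Suppose that the group $G$ in \eqref{pres} has finite abelianisation.
\begin{enumerate}
\item If there are at least five exponents, then $G$ is large.
\item If there are four exponents, then $G$ is infinite. It is large unless the exponents are $2,2,2,2$, or are $2,2,a,b$ with $a,b$ coprime.
\item If the exponents are $2,2,2,2$, then $G$ is virtually abelian or has a non-abelian free subgroup.
\end{enumerate}
\end{thm}

The number five is best possible, since $\<x,y,z\mid x^2=y^2=z^a=z^b=1\>$ is infinite dihedral when $a,b$ are coprime. The theorem allows us to drop the proper-power hypothesis from the theory of one-relator products of cyclic groups, once there are enough factors.

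\begin{cor}\label{onerel}
Let $G$ be the quotient of a free product of $n$ non-trivial cyclic groups by the normal closure of any one element. If $n\ge5$, then $G$ is large. If $n=4$, then $G$ is infinite, and is large unless the orders of the factors are $2,2,2,2$, or are $2,2,a,b$ with $a,b$ finite and coprime.
\end{cor}

Theorem \ref{main} comes from a finer result, which also applies when there are three exponents. Let $\ol w_j\in\Z^n$ be the vector of exponent-sums of $w_j$. Then $G$ has finite abelianisation precisely when $\ol w_0,\dots,\ol w_n$ span $\Q^n$. In that case there is a relation
\begin{equation}\label{rel}
c_0\ol w_0+\cdots+c_n\ol w_n=0,\qquad c_j\in\Z,\quad \gcd(c_0,\dots,c_n)=1,
\end{equation}
which is unique up to sign. Call the index $j$ \emph{active} if $a_j$ does not divide $c_j$, and put
$$\kappa:=\sum_{j=0}^n\Bigl(1-\frac1{a_j}\Bigr).$$
For exponents $p,q,r$, the inequality $\kappa>2$ says that $1/p+1/q+1/r<1$.

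\begin{thm}\label{kappa}
Suppose that the group $G$ in \eqref{pres} has finite abelianisation, and that the number of active indices is not $2$. If $\kappa>2$, then $G$ is large. If $\kappa=2$, then $G$ is virtually abelian or has a non-abelian free subgroup.
\end{thm}

This extends the result of \cite{BMS} to groups $\<x,y\mid U^p=V^q=W^r=1\>$ with $U,V,W$ all arbitrary, subject to the stated conditions on exponent-sums. Some such condition is needed: $\<x,y\mid x^a=x^b=y^r=1\>$ has two active indices, and is finite when $a,b$ are coprime.

The difficulty in all these statements is that the relators may interfere, so that $w_j$ has order smaller than $a_j$ in $G$, or is trivial. Our replacement for the trace equation is the following theorem.

\begin{thm}\label{rep}
Let $w_0,\dots,w_n$ be elements of the free group $F_n$ such that $\ol w_0,\dots,\ol w_n$ span $\Q^n$, and let $c_0,\dots,c_n$ be as in \eqref{rel}. Given real numbers $\theta_0,\dots,\theta_n$, define $\phi_j\in[0,\pi]$ by $\cos\phi_j=\cos(c_j\theta_j)$. Suppose that
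\begin{equation}\label{poly}
\sum_{j\in S}\phi_j-\sum_{j\notin S}\phi_j\le(|S|-1)\pi
\end{equation}
for every subset $S\subseteq\{0,\dots,n\}$ of odd cardinality. Then there is a homomorphism $\rho:F_n\to SU(2)$ with $\mathrm{Tr}\,\rho(w_j)=2\cos\theta_j$ for all $j$.
\end{thm}

The inequalities \eqref{poly} are the known conditions for $n+1$ conjugacy classes in $SU(2)$ to contain elements with product $1$; see \cite{Bi}. So they cannot be weakened when $w_0=(x_1\cdots x_n)^{-1}$ and $w_j=x_j$ for $j\ge1$.

Theorem \ref{rep} goes one equation beyond the theorem of Gerstenhaber and Rothaus \cite{GR} for $SU(2)$. The use of $SU(2)$ and its circle action in such problems is due to Boyer \cite{Bo} and Howie \cite{Ho02}. The arguments of \cite{Ho02,CH} deal with one-relator products of three cyclic groups, and Fr\o yshov \cite{Fr} has related existence results under other hypotheses. Our proof uses equivariant differential forms, in a manner suggested by the theory of group-valued moment maps \cite{AMM}.

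We should say plainly that we do not prove Conjecture \ref{Rconj}. Its three outstanding types have $\kappa<2$, which is beyond the reach of our method.

\medskip
We prove Theorem \ref{rep} in \S\ref{local}. In \S\ref{largeness} we obtain criteria for largeness in terms of the orders of the $w_j$ in finite quotients. As in \cite{Ho24,BT}, these exploit the fact that a $p$-th power imposes no relation on homology modulo $p$. In \S\ref{generic} we combine the two to prove Theorem \ref{kappa}. The sub-case of two active indices is treated in \S\ref{two}, which completes the proofs of Theorem \ref{main} and Corollary \ref{onerel}. Finally, \S\ref{limits} describes what is left open.

\section{Localisation methods}\label{local}

We recall two facts about equivariant forms. Let the circle $S^1$ act smoothly on a compact manifold $X$, and let $\iota$ denote contraction with the generating vector field. An \emph{equivariant form} is a polynomial in a variable $u$ of degree $2$, whose coefficients are invariant differential forms. The operator $D=d-u\iota$ is a derivation with $D^2=0$, and its cohomology is $H^*_{S^1}(X)$.

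First, setting $u=0$ gives exact sequences
$$H^{m-2}_{S^1}(X)\to H^m_{S^1}(X)\to H^m(X;\R).$$
Hence if $H^1(X;\R)=0$, then $H^1_{S^1}(X)=0$ and $H^3_{S^1}(X)$ embeds in $H^3(X;\R)$. In particular $H^3_{S^1}(S^2)=0$.

Second, suppose that $X$ is closed and oriented, and that $\Omega$ is a $D$-closed form of total degree less than $\dim X$. Then $\int_X\Omega=0$, and the localisation formula \cite{AB,BV} gives
\begin{equation}\label{loc}
\sum_F\int_F\frac{\Omega}{e(F)}=0.
\end{equation}
Here $F$ runs over the components of the fixed set, and $e(F)$ is the equivariant Euler class of the normal bundle of $F$.

\medskip
Identify $SU(2)$ with the group $S^3$ of unit quaternions $z+z'\mathbf j$, where $z,z'\in\C$. The circle acts on $S^3$ by rotating $z'$. This is an action by inner automorphisms, so all word maps are equivariant. The fixed set is the subgroup $T=\{e^{it}\}$. The sphere $S^2$ of purely imaginary unit quaternions is invariant, with fixed points $\pm i$. Write $t=\arg z$ and $\psi=\arg z'$.

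Let $0<\delta<1$, and let $g$ be a smooth function of $|z'|$ which is $1$ near $0$ and vanishes for $|z'|\ge\delta$. Then
$$\mu:=ug-dg\wedge d\psi$$
is a $D$-closed form of degree $2$ on $S^3$, whose restriction to $T$ is $u$. The angle $t$ is defined on the support of $\mu$. Let $b$ be a smooth even function on $\R/2\pi\Z$, supported in $[-\delta,\delta]$, with integral $1$. Put
$$\eta:=\frac{dt}{2\pi}\wedge\mu,\qquad \a:=b(t)\,dt\wedge\mu,\qquad B(t):=\int_0^t\Bigl(b(s)-\frac1{2\pi}\Bigr)ds.$$
Then $\eta$ and $\a$ are $D$-closed of degree $3$, the function $B$ is odd and $2\pi$-periodic, and
\begin{equation}\label{alpha}
\a=\eta+D(B(t)\mu).
\end{equation}
The support of $\a$ shrinks to the identity element as $\delta\to0$.

For $\delta\le t\le2\pi-\delta$ we have $B(t)=\sigma(t)$, where $\sigma$ is the odd periodic function
$$\sigma(t):=\frac12-\frac t{2\pi}+\Bigl\lfloor\frac t{2\pi}\Bigr\rfloor\qquad(t\notin2\pi\Z).$$
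Summing an arithmetic progression shows that, for an integer $c>0$ and $y\notin2\pi\Z$,
\begin{equation}\label{dist}
\sum_{t\in\R/2\pi\Z,\ ct=y}\sigma(t)=\sigma(y).
\end{equation}

\begin{lem}\label{exact}
Let $\omega$ be a $D$-closed form of degree $3$ on $(S^3)^m$ whose restriction to $T^m$ is zero. Then $\omega=D\zeta$ for some form $\zeta$ of degree $2$, and the coefficient of $u$ in $\zeta$ is constant on $T^m$.
\end{lem}

\begin{proof}
By the first fact above, $H^3_{S^1}((S^3)^m)$ has dimension at most $m$. The pullbacks of $\eta$ from the $m$ factors restrict to the forms $u\,dt_k/2\pi$ on $T^m$, whose classes are linearly independent. So restriction to $T^m$ is injective on $H^3_{S^1}$, and $\omega=D\zeta$ for some $\zeta=\zeta_2+u\zeta_0$. On $T^m$ we have $D=d$. Hence $d\zeta_0=0$ there, and $T^m$ is connected.
\end{proof}

Call a function on the cube $\{\pm1\}^{n+1}$ \emph{affine} if it is the restriction of a polynomial of degree at most $1$ in the coordinates $\e_0,\dots,\e_n$. The monomials $\prod_{j\in S}\e_j$ form an orthogonal basis for the functions on the cube. So a function is affine precisely when it is orthogonal to all such monomials with $|S|\ge2$.

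\begin{lem}\label{floor}
Let $\phi_0,\dots,\phi_n\in[0,\pi]$. Suppose that no sum $\sum_j\e_j\phi_j$ with $\e_j=\pm1$ lies in $2\pi\Z$, and that
$$f(\e):=\Bigl\lfloor\frac1{2\pi}\sum_j\e_j\phi_j\Bigr\rfloor$$
is affine. Then \eqref{poly} fails for some set $S$ of odd cardinality.
\end{lem}

\begin{proof}
Changing $\e_j$ from $-1$ to $+1$ increases $f$ by $0$ or $1$. As $f$ is affine, the increase depends only on $j$. Let $S$ be the set of indices for which it is $1$, so that
$$f(\e)=k+|\{j\in S:\e_j=+1\}|$$
for some integer $k$. Since $f(\e)+f(-\e)=-1$, we have $2k+|S|=-1$. Thus $|S|$ is odd.

Now take $\e_j=+1$ for $j\in S$ and $\e_j=-1$ otherwise. Then $f(\e)=(|S|-1)/2$. The sum $\sum_j\e_j\phi_j$ is not in $2\pi\Z$, so it exceeds $(|S|-1)\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
After renumbering, and changing the sign of \eqref{rel} if necessary, we may assume that $c_0>0$. Then $\Delta:=\det(\ol w_1,\dots,\ol w_n)$ is non-zero.

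Define equivariant maps $\gamma_j:S^2\to S^3$ by $\gamma_j(v)=\cos\theta_j+v\sin\theta_j$. The image of $\gamma_j$ is the conjugacy class of trace $2\cos\theta_j$. Put
$$M:=(S^3)^n\times(S^2)^{n+1},$$
and define $\Psi_j:M\to S^3$, for $0\le j\le n$, by
$$\Psi_j(x,v):=w_j(x)\gamma_j(v_j)^{-1}.$$
Suppose that the required $\rho$ does not exist. Then there is no point of $M$ at which all the $\Psi_j$ equal $1$. We will show that \eqref{poly} fails.

\medskip\noindent\emph{The fixed set.}
The fixed set of $M$ has one component
$$F_\e=T^n\times\{(\e_0i,\dots,\e_ni)\}$$
for each $\e\in\{\pm1\}^{n+1}$. On $F_\e$ we have $\Psi_j=e^{it_j}$, where
$$t_j=\ol w_j\cdot s-\e_j\theta_j$$
and $s\in(\R/2\pi\Z)^n$ is the coordinate on $T^n$. Put $\Theta_\e:=\sum_jc_j\e_j\theta_j$, and
$$Z_\e:=\Bigl\{(t_0,\dots,t_n)\in(\R/2\pi\Z)^{n+1}:\ \sum_jc_jt_j=-\Theta_\e\Bigr\}.$$
Since the $c_j$ are coprime, $Z_\e$ is a coset of a connected $n$-dimensional subtorus. The map $(t_0,\dots,t_n):F_\e\to Z_\e$ is therefore a surjective covering map. Its image does not contain $0$, so $\Theta_\e\notin2\pi\Z$.

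Now choose $\delta$ so small that:
\begin{itemize}
\item[(a)] the forms $\a_j:=\Psi_j^*\a$ satisfy $\a_0\wedge\cdots\wedge\a_n=0$;
\item[(b)] every $\Theta_\e$ is at distance more than $\delta\sum_j|c_j|$ from $2\pi\Z$.
\end{itemize}
Condition (a) can be achieved because $M$ is compact and the support of $\a$ shrinks to the identity.

\medskip\noindent\emph{A closed form on $M$.}
On $(S^3)^n\times(S^3)^{n+1}$, with coordinates $(x,y)$, let $f_j(x,y)=w_j(x)y_j^{-1}$. By \eqref{rel}, the form
$$\sum_jc_j\bigl(f_j^*\eta+y_j^*\eta\bigr)$$
restricts to zero on the fixed torus. So it equals $D\zeta$, with $\zeta$ as in Lemma \ref{exact}. Since $H^3_{S^1}(S^2)=0$, we may also write $\gamma_j^*\eta=D\zeta_j$ on the $j$-th sphere.

Pull $\zeta$ back to $M$ along $y_j=\gamma_j(v_j)$, and put
$$\xi:=\zeta-\sum_jc_j\zeta_j+\sum_jc_j\Psi_j^*(B(t)\mu).$$
By \eqref{alpha}, $D\xi=\sum_jc_j\a_j$. The coefficient of $u$ in $\xi$ restricts on $F_\e$ to the function
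\begin{equation}\label{xi0}
\ell(\e)+\sum_{j=0}^nc_jB(t_j),
\end{equation}
where $\ell$ is affine. Indeed $\zeta$ contributes a constant to $\ell$, and $\zeta_j$ contributes a function of $\e_j$ alone.

Define
$$\Omega:=\xi\wedge\a_1\wedge\cdots\wedge\a_n,$$
a form of degree $3n+2$. Each $\a_j$ is $D$-closed of odd degree, so by (a)
$$D\Omega=c_0\,\a_0\wedge\cdots\wedge\a_n=0.$$

\medskip\noindent\emph{The integrals over the fixed set.}
Orient each $F_\e$ as $T^n$. On $F_\e$ we have $\a_j=u\,b(t_j)\,dt_j$. So $\int_{F_\e}\Omega$ is $u^{n+1}$ times the integral of the function \eqref{xi0} against $b(t_1)\cdots b(t_n)\,dt_1\wedge\cdots\wedge dt_n$.

The map $(t_1,\dots,t_n)$ from $F_\e$ has degree $\Delta$. It factors through $Z_\e$, where there are $c_0$ values of $t_0$ above each point $(t_1,\dots,t_n)$. We may therefore average \eqref{xi0} over these values of $t_0$, integrate over $t_1,\dots,t_n\in[-\delta,\delta]$, and multiply by $\Delta$.

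By (b), none of these values of $t_0$ is within $\delta$ of $2\pi\Z$, so $B(t_0)=\sigma(t_0)$. By \eqref{dist} and (b), the average is
\begin{align*}
&\ell(\e)+\sigma\Bigl(-\Theta_\e-\sum_{j=1}^nc_jt_j\Bigr)+\sum_{j=1}^nc_jB(t_j)\\
&\qquad\qquad=\ell(\e)-\sigma(\Theta_\e)+\sum_{j=1}^nc_j\Bigl(B(t_j)+\frac{t_j}{2\pi}\Bigr).
\end{align*}
The terms of the last sum are odd functions and $b$ is even, so these terms integrate to zero. Thus
\begin{equation}\label{fixint}
\int_{F_\e}\Omega=\Delta\,u^{n+1}\bigl(\ell(\e)-\sigma(\Theta_\e)\bigr).
\end{equation}

\medskip\noindent\emph{Localisation.}
The normal bundle of $F_\e$ is a product bundle. Each factor $S^3$ contributes a plane of weight $1$, and the $j$-th sphere contributes a plane of weight $\e_j$. Hence
$$e(F_\e)=C\,\e_0\cdots\e_n\,u^{2n+1},$$
with $C\ne0$ independent of $\e$.

On $S^2$, let $h$ be the coefficient of $i$. The form $\nu:=uh-dh\wedge d\psi$ is smooth and $D$-closed, and takes the values $\pm u$ at $\pm i$. Let $\nu_j$ be its pullback from the $j$-th sphere of $M$. If $|S|\ge2$, then $\Omega\wedge\prod_{j\notin S}\nu_j$ has degree
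$$3n+2+2(n+1-|S|)<5n+2=\dim M.$$
So \eqref{loc} and \eqref{fixint} give
$$\sum_\e\Bigl(\prod_{j\in S}\e_j\Bigr)\bigl(\ell(\e)-\sigma(\Theta_\e)\bigr)=0\qquad(|S|\ge2).$$
It follows that $\sigma(\Theta_\e)$ is an affine function of $\e$, and hence that $\lfloor\Theta_\e/2\pi\rfloor$ is affine.

Finally, $c_j\theta_j=\pm\phi_j+2\pi k_j$ for some integers $k_j$. So, after changing the signs of some coordinates $\e_j$, the function $\lfloor\Theta_\e/2\pi\rfloor$ differs from the function $f$ of Lemma \ref{floor} by a linear function. The hypotheses of that lemma therefore hold, and \eqref{poly} fails. This contradiction completes the proof.
\end{proof}

\section{Largeness methods}\label{largeness}

In this section and the next, $G$ is given by \eqref{pres} and has finite abelianisation. Let $o_j$ be the least common multiple of the orders of the images of $w_j$ in the finite quotients of $G$. Then $o_j$ divides $a_j$. For a prime $p$, put
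$$\lambda_j(p):=\begin{cases}1&\text{if $p$ divides $a_j/o_j$,}\\ 1-1/o_j&\text{otherwise,}\end{cases}
\qquad\qquad \kappa_p:=\sum_{j=0}^n\lambda_j(p).$$
If $o_j=a_j$ for all $j$, then $\kappa_p=\kappa$. Notice that a word whose order drops contributes \emph{more} than expected to $\kappa_p$, for a suitable choice of $p$.

There is a normal subgroup $K_0$ of finite index in $G$ such that each $w_j$ has order $o_j$ in $G/K_0$. The same is then true in $G/K$, for every normal subgroup $K$ of finite index $m$ in $G$ that is contained in $K_0$. By the Reidemeister--Schreier process, such a subgroup $K$ has a presentation with
\begin{equation}\label{RS}
m(n-1)+1\ \text{ generators}\qquad\text{and}\qquad\sum_j\frac m{o_j}\ \text{ relators.}
\end{equation}
The $m/o_j$ relators that come from $w_j^{a_j}$ are $(a_j/o_j)$-th powers.

Write $d_p(K)$ for the dimension of $H_1(K;\Z_p)$, where $\Z_p$ is the field with $p$ elements. We use the following theorem of Lackenaby \cite{La}. Let $K_0$ be finitely presented, and define $K_{k+1}:=[K_k,K_k]K_k^p$. If
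$$\inf_k\frac{d_p(K_k)}{|K_0:K_k|}>0,$$
then $K_0$ is large.

\begin{lem}\label{large}
If $\kappa_p>2$ for some prime $p$, then $G$ is large. If $\kappa_p=2$ for some prime $p$, then $G$ is infinite.
\end{lem}

\begin{proof}
Relators that are $p$-th powers vanish in homology modulo $p$. So for $K$ as above,
$$d_p(K)\ \ge\ m(n-1)+1-\sum_{j\,:\,p\,\nmid\,(a_j/o_j)}\frac m{o_j}\ =\ 1+m(\kappa_p-2).$$
The subgroups $K_k$ are characteristic of finite index in $K_0$, so this estimate applies to all of them. If $\kappa_p>2$, then $K_0$ is large by Lackenaby's theorem, and hence so is $G$. If $\kappa_p=2$, then $d_p(K_k)\ge1$ for all $k$, so the sequence $K_k$ is strictly decreasing.
\end{proof}

For the borderline case we need two further results. The first concerns the invariant $\Sigma(K)$ of Bieri, Neumann and Strebel \cite{BNS}. For a finitely generated group $K$, this is an open subset of the sphere of rays in $H^1(K;\R)$, invariant under the automorphisms of $K$. An epimorphism $\chi:K\to\Z$ has finitely generated kernel precisely when the rays of $\chi$ and $-\chi$ both lie in $\Sigma(K)$. If $K$ is finitely presented and has no non-abelian free subgroup, then $\Sigma(K)\cup-\Sigma(K)$ is the whole sphere.

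The second is due to Hillman \cite{Hi} and Kochloukova \cite{Ko}. If a group with a finite presentation of deficiency $1$ maps onto $\Z$ with finitely generated kernel, then that kernel is free.

\begin{lem}\label{euclid}
Suppose that $o_j=a_j$ for all $j$, and that $\kappa=2$. Then $G$ is virtually abelian or has a non-abelian free subgroup.
\end{lem}

\begin{proof}
Assume that $G$ has no non-abelian free subgroup, and let $K=K_0$. The presentation \eqref{RS} has deficiency $1+m(\kappa-2)=1$, so $H^1(K;\R)\ne0$.

We claim that $\Sigma(K)$ meets $-\Sigma(K)$. If $H^1(K;\R)$ has dimension at least $2$, this is because the two open sets cover a connected sphere. Suppose instead that the dimension is $1$. Then $G$ acts on $H^1(K;\R)$ by signs, and the space of invariants is $H^1(G;\R)=0$. So some element of $G$ acts as $-1$. Hence $\Sigma(K)=-\Sigma(K)$, and this set is the whole $0$-sphere.

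The non-empty open set $\Sigma(K)\cap-\Sigma(K)$ contains a rational ray. So $K$ maps onto $\Z$ with finitely generated kernel. This kernel is free, and its rank is at most $1$ by our assumption. Hence $K$ is virtually abelian, and so is $G$.
\end{proof}

\section{The main sub-case}\label{generic}

We now bound the orders $o_j$ from below.

\begin{lem}\label{inactive}
If $j$ is not active, then $o_j=a_j$.
\end{lem}

\begin{proof}
The map $\Z^{n+1}\to\Z^n$ that sends the $k$-th basis vector to $\ol w_k$ has kernel generated by $(c_0,\dots,c_n)$. Since $a_j$ divides $c_j$, its image admits a homomorphism to $\C^*$ with $\ol w_j\mapsto e^{2\pi i/a_j}$, and $\ol w_k\mapsto1$ for $k\ne j$. As $\C^*$ is divisible, this homomorphism extends to $\Z^n$. We obtain a character of $G$, necessarily with finite image, under which $w_j$ has order $a_j$.
\end{proof}

\begin{lem}\label{triple}
Let $J$ be a set of three indices. For $j\in J$, let $\theta_j$ be a multiple of $\pi/a_j$, and define $\phi_j$ as in Theorem \ref{rep}. Suppose that the three numbers $\phi_j$ have sum at most $2\pi$, and that each is at most the sum of the other two. Then $o_j\theta_j\in\pi\Z$ for each $j\in J$.
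\end{lem}

\begin{proof}
Put $\theta_k=0$ for $k\notin J$. The triangle inequalities give \eqref{poly} for $|S|=1$, and the bound on the sum gives it for $|S|\ge3$. Let $\rho$ be the homomorphism given by Theorem \ref{rep}. Then $\rho(w_k)^{a_k}=\pm1$ for all $k$, so $\rho$ induces a homomorphism from $G$ to $SO(3)=SU(2)/\{\pm1\}$.

The image is a finitely generated linear group, so it is residually finite by Mal'cev's theorem. Now $w_j^{o_j}$ is trivial in every finite quotient of $G$, and therefore $\rho(w_j)^{o_j}=\pm1$. The eigenvalues of $\rho(w_j)$ are $e^{\pm i\theta_j}$, and the result follows.
\end{proof}

\begin{lem}\label{three}
Suppose that there are at least three active indices. Then either $G$ is large, or $o_j=a_j$ for all $j$.
\end{lem}

\begin{proof}
Let $j$ be active. As $\theta$ runs over the multiples of $\pi/a_j$, the angles $c_j\theta$ form a finite subgroup of $\R/2\pi\Z$. This subgroup is not contained in $\{0,\pi\}$, so its order is at least $3$. Any such subgroup meets the interval $[\pi/3,2\pi/3]$. We may therefore fix a multiple $\theta_j$ of $\pi/a_j$ with $\phi_j\in[\pi/3,2\pi/3]$.

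Any three numbers in this interval satisfy the hypotheses of Lemma \ref{triple}. So $o_j\theta_j\in\pi\Z$ for every active $j$. Since $\theta_j\notin\pi\Z$, we have $o_j\ge2$. Thus $\lambda_j(p)\ge1/2$ for every active $j$ and every prime $p$.

Suppose now that $G$ is not large, and that $o_j<a_j$ for some $j$. Then $j$ is active, by Lemma \ref{inactive}. Choose a prime $p$ dividing $a_j/o_j$, and two further active indices $k,l$. We have $\lambda_j(p)=1$, while $\kappa_p\le2$ by Lemma \ref{large}. So $\lambda_k(p)=\lambda_l(p)=1/2$, that is, $o_k=o_l=2$.

It follows that $\theta_k$ and $\theta_l$ are multiples of $\pi/2$, and so are $\phi_k$ and $\phi_l$. These last two lie in $[\pi/3,2\pi/3]$, so $\phi_k=\phi_l=\pi/2$. But then the hypotheses of Lemma \ref{triple} hold for $J=\{j,k,l\}$, whatever the value of $\phi_j\in[0,\pi]$. We may therefore apply that lemma with $\theta_j$ replaced by $\pi/a_j$. This gives $o_j=a_j$, a contradiction.
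\end{proof}

\begin{proof}[Proof of Theorem \ref{kappa}]
Suppose that $\kappa\ge2$ and that $G$ is not large. We claim that $o_j=a_j$ for all $j$. If there are no active indices, or at least three, this follows from Lemma \ref{inactive} or Lemma \ref{three}. Suppose that $j$ is the only active index. Then $o_k=a_k$ for $k\ne j$. If some prime $p$ divided $a_j/o_j$, we would have $\kappa_p=\kappa+1/a_j>2$, contrary to Lemma \ref{large}. This proves the claim.

Thus $\kappa_p=\kappa$ for every $p$, and Lemma \ref{large} forces $\kappa=2$. The result now follows from Lemma \ref{euclid}.
\end{proof}

The proof also shows that $G$ is infinite whenever $\kappa\ge2$ and the number of active indices is not $2$. For either $G$ is large, or $\kappa_p=2$ and Lemma \ref{large} applies.

\section{Two active indices}\label{two}

When exactly two indices are active, both of the corresponding words may be trivial in $G$. Theorem \ref{rep} is of no help here, but the loss can be recovered from homology modulo $p$.

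\begin{thm}\label{twothm}
Suppose that the group $G$ in \eqref{pres} has finite abelianisation and exactly two active indices $j,k$. Put
$$\kappa':=\sum_{l\ne j,k}\Bigl(1-\frac1{a_l}\Bigr).$$
If $\kappa'>1$, then $G$ is large. If $\kappa'=1$, then $G$ is infinite, and one of the following holds:
\begin{enumerate}
\item $G$ is large;
\item $a_j=a_k=2$, and $G$ is virtually abelian or has a non-abelian free subgroup;
\item $a_j$ and $a_k$ are coprime, and $w_j,w_k$ are trivial in every finite quotient of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\kappa'\ge1$ and that $G$ is not large. By Lemmas \ref{inactive} and \ref{large}, every prime $p$ satisfies
\begin{equation}\label{twoineq}
\kappa_p=\kappa'+\lambda_j(p)+\lambda_k(p)\le2.
\end{equation}
Note that $a_j,a_k\ge2$, because $j$ and $k$ are active.

Suppose first that $o_j=a_j$ and $o_k=a_k$. Then $\lambda_j(p)$ and $\lambda_k(p)$ are at least $1/2$. So \eqref{twoineq} gives $\kappa'=1$ and $a_j=a_k=2$. Thus $\kappa=\kappa_p=2$, and Lemmas \ref{large} and \ref{euclid} show that $G$ is infinite and that (2) holds.

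Otherwise we may assume that $o_j<a_j$. For any prime $p$ dividing $a_j/o_j$ we have $\lambda_j(p)=1$. So \eqref{twoineq} gives $\kappa'=1$, $\kappa_p=2$ and $\lambda_k(p)=0$. Hence $G$ is infinite, $o_k=1$, and $p$ does not divide $a_k$. In particular $o_k<a_k$, and the same argument with $j,k$ interchanged gives $o_j=1$. Thus $p$ may be any prime divisor of $a_j$, and (3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each exponent contributes at least $1/2$ to $\kappa$, with equality only if it is $2$.

Suppose that the number of active indices is not $2$. If there are at least four exponents, then $\kappa>2$ unless the exponents are $2,2,2,2$, in which case $\kappa=2$. All three statements follow from Theorem \ref{kappa} and the remark after its proof.

Suppose that exactly two indices are active. If there are at least five exponents, then $\kappa'\ge3/2$. If there are four, then $\kappa'\ge1$, with equality only if the two exponents at inactive indices are both $2$. All three statements now follow from Theorem \ref{twothm}.
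\end{proof}

\begin{proof}[Proof of Corollary \ref{onerel}]
Let $W$ be the relator, and let the factors be generated by $x_1,\dots,x_n$, of orders $a_1,\dots,a_n$. If these orders are finite, then $G$ has finite abelianisation. We apply Theorem \ref{main} with $w_0=W$, $a_0=1$, and $w_j=x_j$ for $j\ge1$.

Suppose that some factor is infinite. Let $m$ be three times the product of the finite orders, and replace each infinite factor by its quotient of order $m$. Then $m>2$, and $m$ has a common factor with every other exponent. So the exponents are of neither exceptional kind, and the resulting quotient of $G$ is large. Hence $G$ is large.
\end{proof}

By passing to cyclic quotients of the factors, we see that a one-relator product of any five finitely generated groups with non-trivial abelianisations is large, and that a one-relator product of four such groups is infinite.

\section{What remains open}\label{limits}

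\noindent\textbf{Four exponents.}
The only case in which we have not decided the Tits alternative is alternative (3) of Theorem \ref{twothm}, with exponents $2,2,a,b$. The infinite dihedral example in the Introduction shows that such groups need not be large.

\medskip\noindent\textbf{Infinite abelianisation.}
The hypothesis on the abelianisation cannot be dropped from the second part of Theorem \ref{main}, because
$$\<x,y,t\mid x^3=x^5=y^3=y^5=1\>\cong\Z.$$
We do not know whether it can be dropped from the first part. If it can, then applying that part to $G_0*\Z$ shows that every quotient $G_0$ of a free product of five non-trivial finite cyclic groups by two relators is non-trivial. This is the two-relator case of a conjecture in \cite{Ho02}.

\medskip\noindent\textbf{Rosenberger's conjecture.}
A generalised triangle group of type $(2,q,2)$ has $\kappa=2-1/q$, and none of our theorems decides the Tits alternative for it. It is notable that two of the sub-cases which have resisted other methods also have exactly two active indices. These are type $(2,4,2)$ where the exponent-sums of $x,y$ in $W$ are respectively even and odd \cite{Ho24}, and type $(2,3,2)$ where they are respectively odd and divisible by $3$ \cite{HK}.

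\end{document}
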